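# Counting the discs on a Chekanov torus directly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan used family Floer theory to compute the superpotential and the open Gromov–Witten invariants of a Chekanov-type torus in any smooth toric Fano compactification of $\mathbb C^n$. We give a short proof without Floer theory or wall-crossing. We list all discs of Maslov index two through a given point, using complex analysis in one variable. An explicit holomorphic frame then shows that each disc is regular and counts $+1$.

## 1. The theorem

**The variety.** Let $X$ be a smooth toric Fano $n$-fold whose fan contains the cone spanned by $-e_1,\dots,-e_n$. (This is $\overline X$ in [Y1].) Let $v_a=(v_{a1},\dots,v_{an})$, $1\le a\le m$, be the other primitive ray generators. Write $D_1,\dots,D_n,D'_1,\dots,D'_m$ for the corresponding toric divisors, and $z_1,\dots,z_n$ for the coordinates on $\mathbb C^n=X\setminus\bigcup D'_a$. Put
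$$w=z_1\cdots z_n,\qquad p_a=v_{a1}+\dots+v_{an}.$$

Since $X$ is Fano, a linear form that equals $1$ on the generators of a maximal cone is less than $1$ on all other generators [F, §3.4]. Thus $-p_a<1$, that is, $p_a\ge 0$.

Fix $\epsilon>0$, and let $\mathscr E\subset X$ be the closure of $\{w=\epsilon\}\subset\mathbb C^n$. Then
$$\operatorname{div}z_j=D_j-\sum_a v_{aj}D'_a,\qquad \operatorname{div}(w-\epsilon)=\mathscr E-\sum_a p_aD'_a. \tag{1}$$
(If $p_a=0$, then $w$ is a nonconstant character on $D'_a$, so $w-\epsilon$ has order $0$ there.)

**The torus.** Fix $0<r<\epsilon$, and let $C\subset\mathbb C$ be the circle with centre $\epsilon$ and radius $r$. We consider any torus
$$L=\{z\in\mathbb C^n:\ w(z)\in C,\ \ |z_j|=\rho_j(w(z))\text{ for all }j\}, \tag{2}$$
where the $\rho_j:C\to(0,\infty)$ are smooth and $\prod_j\rho_j(w)=|w|$. Let $\omega$ be any Kähler form on $X$ for which $L$ is Lagrangian. It enters only through the areas $E(\beta)=\int_\beta\omega$.

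The Chekanov-type fibres of [Y1] are given by $|w-\epsilon|=r$ and $|z_j|^2-|z_n|^2=2\lambda_j$, with $\lambda_n=0$. They have the form (2), because $t\mapsto\prod_j(t+2\lambda_j)$ maps the interval where all factors are positive diffeomorphically onto $(0,\infty)$. Remark 1 checks (2) for the fibres defined by any toric Kähler form on $X$.

The angles
$$\theta_k=\arg z_k\quad(k<n),\qquad \theta_n=\arg(w-\epsilon)$$
identify $L$ with $(S^1)^n$. The frame $\partial_k=\partial/\partial\theta_k$ gives $L$ its orientation and its standard spin structure. We assume $n\ge2$. For $n=1$ the theorem only says that a round circle in $\mathbb{CP}^1$ bounds two discs.

**The classes.** As $L\subset\mathbb C^n$, we have $\pi_2(X,L)=\pi_2(\mathbb C^n,L)\oplus H_2(X)$. On the first summand, which is $\pi_1(L)$, the intersection numbers with $D_1,\dots,D_{n-1},\mathscr E$ are the winding numbers of $\theta_1,\dots,\theta_n$, and those with the $D'_a$ vanish. The $D'_a$ form a basis of $H^2(X;\mathbb Z)$. Hence $\pi_2(X,L)$ has a basis
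$$\gamma_1,\dots,\gamma_{n-1},\ \hat\beta,\ \beta'_1,\dots,\beta'_m\quad\text{dual to}\quad D_1,\dots,D_{n-1},\ \mathscr E,\ D'_1,\dots,D'_m .$$

These are the classes so named in [Y1, §1.1]. There they are obtained from classes on a Clifford fibre with these intersection numbers, by an isotopy that avoids the listed divisors.

Put $\gamma(a)=\sum_{k<n}v_{ak}\gamma_k$. By (1), the sphere class $\mathcal H_a$ with $\mathcal H_a\cdot D'_b=\delta_{ab}$ equals $\beta'_a+p_a\hat\beta+\gamma(a)$. Therefore
$$\partial\beta'_a=-p_a\partial\hat\beta-\partial\gamma(a). \tag{3}$$

**The invariants.** We use the toric complex structure. For a class $\beta$ of Maslov index $\mu(\beta)=2$, let $\mathcal M_1(\beta)$ be the compact moduli space of stable holomorphic discs in class $\beta$ with one boundary marked point. The invariant $\mathsf n_\beta$ is the virtual degree of $\mathrm{ev}:\mathcal M_1(\beta)\to L$. When there are no nonconstant stable discs of index $\le0$ and $\mathcal M_1(\beta)$ consists of regular smooth discs, this is the ordinary degree. The superpotential is $W=\sum_\beta\mathsf n_\beta T^{E(\beta)}Y^{\partial\beta}$.

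**Theorem.** *Every nonconstant stable disc on $L$ has Maslov index at least $2$. Every stable disc of index $2$ is smooth and regular, and counts with sign $+1$. For every $x\in L$, the number of these discs in class $\beta$ with marked point at $x$ is*
$$\mathsf n_\beta=\begin{cases}1&\text{if }\beta=\hat\beta,\\[2pt] \dfrac{p_a!}{k_1!\cdots k_n!}&\text{if }\beta=\beta'_a+\sum_{j<n}k_j\gamma_j,\text{ with }k_1,\dots,k_n\ge0,\ \sum_{j=1}^n k_j=p_a,\\[6pt] 0&\text{otherwise.}\end{cases}$$
*Consequently*
$$W=T^{E(\hat\beta)}Y^{\partial\hat\beta}+\sum_{a=1}^mT^{E(\beta'_a)}Y^{-p_a\partial\hat\beta-\partial\gamma(a)}\Big(1+\sum_{k=1}^{n-1}T^{E(\gamma_k)}Y^{\partial\gamma_k}\Big)^{p_a}.$$

## 2. Previous results and what is new

The formula for $W$ and the resulting values of $\mathsf n_\beta$ are the main theorem of Yuan [Y1]. His is the only proof I know of in this generality. It transports the Cho–Oh potential [CO] of a Clifford torus across a wall, using the gluing theorem of [Y2]. That theorem rests on virtual counts of index zero discs, homotopy theory of $A_\infty$ algebras and non-archimedean analysis.

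For monotone tori in toric Fano manifolds, Pascaleff and Tonkonog had earlier proved a wall-crossing formula that also covers other mutations [PT, Theorem 5.7]. They use Floer theory relative to a divisor and a local computation of Floer cohomology. Related approaches, also for monotone Lagrangians, are due to Tonkonog [T] and Chanda [Ch].

Direct enumeration was known in special cases, and I borrow the following ideas.

- Chekanov and Schlenk treated $\mathbb{CP}^2$ and $\mathbb{CP}^1\times\mathbb{CP}^1$, using positivity of intersections and one-variable complex analysis. They obtain regularity from the circle action. See [CS] and [A1, §5], which also credits Blechman and Polterovich. The notes [CS] announce enumerations for monotone twist tori in $\mathbb{CP}^n$ and $(S^2)^n$, and sketch the case of $S^2\times S^2$ modulo $2$.
- The index formula (4) below is Auroux's [A1, Lemma 3.1].
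- Describing discs by Blaschke products goes back to Cho and Oh [C, CO]. For other tori in $\mathbb R^6$, Auroux obtained binomial disc counts by distributing the zeros of a product between its two factors [A2, Lemma 7].

What is new is a complete direct proof for every $X$ and every Chekanov fibre, monotone or not, including the signs. It uses no second torus, no Floer complex and no virtual perturbation. The frame in Step 4 settles regularity and orientation together, even for discs through points where the $T^{n-1}$-action is not locally free. The conclusion is also sharper than that of [Y1]: $\mathsf n_\beta$ is the actual number of discs through each point of $L$.

## 3. Standard facts

Let $\Delta$ be the closed unit disc, with coordinate $\zeta$. Besides basic toric geometry [F], we use three facts.

**(A) Prescribing a function.** *Let $A$ be a finite divisor in the interior of $\Delta$, let $\rho:\partial\Delta\to(0,\infty)$ be smooth, and let $|c|=\rho(1)$. There is exactly one meromorphic function $f$ on $\Delta$, smooth up to the boundary, with $\operatorname{div}f=A$, $|f|=\rho$ on $\partial\Delta$, and $f(1)=c$.*

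Indeed, take $f=e^h\prod_\alpha\big(\frac{\zeta-\alpha}{1-\bar\alpha\zeta}\big)^{A(\alpha)}$, where $h$ is holomorphic with $\operatorname{Re}h=\log\rho$ on $\partial\Delta$, and adjust $h$ by an imaginary constant. The quotient of two solutions has no zeros or poles and has modulus $1$ on $\partial\Delta$. It is therefore constant by the maximum principle, and its value at $1$ is $1$.

**(B) The Maslov index.** Let $u:(\Delta,\partial\Delta)\to(X,L)$ be a disc. If a section of $\det_{\mathbb C}u^*TX$ spans $\det_{\mathbb R}TL$ along $\partial\Delta$, then $\mu(u)$ is twice its algebraic number of zeros. This restates the definition of $\mu$ as a winding number.

**(C) Regularity and signs.** For an integrable complex structure, the linearised Cauchy–Riemann operator at $u$ is the Dolbeault operator of $u^*TX$ with boundary condition $TL$. Its determinant line is oriented using only this bundle pair and the boundary trivialisation of $TL$ given by the orientation and spin structure [FOOO, Chapter 8], [C, §5]. The basic disc $u_0(\zeta)=(\zeta,1,\dots,1)$ on $(S^1)^n\subset\mathbb C^n$ is regular. For the standard spin structure, $\mathrm{ev}$ is an orientation-preserving local diffeomorphism at $u_0$ [C]. This is also the sign convention of [Y1].

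## 4. Proof of the theorem

The torus $L$ misses $\mathscr E$ and all toric divisors. So each of them pulls back under a holomorphic disc to a finite effective divisor in the interior of $\Delta$, whose degree is the intersection number.

### Step 1. The Maslov index

Consider the meromorphic form
$$\Omega=\frac{w}{w-\epsilon}\bigwedge_{j=1}^n d\log z_j=d\log z_1\wedge\dots\wedge d\log z_{n-1}\wedge d\log(w-\epsilon).$$
The form $\bigwedge d\log z_j$ has divisor $-\sum D_j-\sum D'_a$. By (1), $w/(w-\epsilon)$ has divisor $\sum D_j-\mathscr E$. Hence
$$\operatorname{div}\Omega=-D,\qquad\text{where } D=\mathscr E+D'_1+\dots+D'_m .$$

On $L$ we have $d\log(w-\epsilon)=i\,d\theta_n$, and $d\log z_k\equiv i\,d\theta_k$ modulo $d\theta_n$ for $k<n$. So $\Omega|_L=i^n\,d\theta_1\wedge\dots\wedge d\theta_n$. Applying (B) to the section $i^n\Omega^{-1}$ gives
$$\mu(u)=2\,u\cdot D. \tag{4}$$

### Step 2. There is no bubbling

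Suppose a holomorphic disc $u$ has $\mu(u)\le0$. By (4) it misses $D$. Then $w\circ u-\epsilon$ has no zeros or poles and has modulus $r$ on $\partial\Delta$. By (A), $w\circ u$ is constant, and the constant is nonzero because $0\notin C$. Now each $z_j\circ u$ has no zeros or poles, and by (2) it has constant modulus on $\partial\Delta$. So $u$ is constant.

Thus nonconstant discs have index at least $2$. Nonconstant spheres have $2c_1\ge2$, since $X$ is Fano. This proves the first assertion, and shows that a stable disc of index $2$ has exactly one nonconstant component.

If that component were a sphere, it would have $c_1=1$ and would meet $L\subset(\mathbb C^*)^n$. Some $z_j$ would be a nonconstant rational function on it, and so would have both a zero and a pole. The sphere would then meet the anticanonical divisor $\sum D_j+\sum D'_a$ at least twice without lying in it. This gives $c_1\ge2$, a contradiction.

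So the component is a disc. With only one marked point, stability allows no constant components to be attached to it.

### Step 3. The list of discs

To treat all components of $D$ together, set
$$D'_0=\mathscr E,\qquad\beta'_0=\hat\beta,\qquad v_0=0,\qquad p_0=-1.$$
Fix $x\in L$ and put $c=w(x)-\epsilon$, so that $|c|=r$. For $0\le a\le m$, let
$$g_a(\zeta)=\epsilon+c\,\zeta^{-p_a},$$
and let $Z_a$ be the set of zeros of $g_a$ in $\Delta$. Since $r<\epsilon$, this set is empty when $p_a\le0$. When $p_a>0$, it consists of the $p_a$ distinct roots of $\zeta^{p_a}=-c/\epsilon$, which satisfy $0<|\zeta|<1$. In all cases
$$\operatorname{div}g_a=Z_a-\Big(\sum_jv_{aj}\Big)[0]. \tag{5}$$

**Claim.** *Holomorphic discs of index $2$ with $u(1)=x$, up to reparametrisations fixing $1$, correspond bijectively to pairs $(a,\sigma)$, where $0\le a\le m$ and $\sigma:Z_a\to\{1,\dots,n\}$ is any map. The disc corresponding to $(a,\sigma)$ has class $\beta'_a+\sum_{j<n}|\sigma^{-1}(j)|\,\gamma_j$.*

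*Proof.* Let $u$ be such a disc. By (4), $u^*D$ is a single point with multiplicity one. There is a unique reparametrisation fixing $1$ that moves this point to $0$. Then $u^*D'_a=[0]$ for one $a\in\{0,\dots,m\}$, and $u^*D'_b=0$ for $b\ne a$.

By (1), $w\circ u-\epsilon$ has divisor $-p_a[0]$. It has modulus $r$ on $\partial\Delta$ and value $c$ at $1$, so (A) gives $w\circ u=g_a$.

Put $u_j=z_j\circ u$. By (1), $\operatorname{div}u_j=u^*D_j-v_{aj}[0]$. Summing over $j$ and comparing with (5) gives $\sum_ju^*D_j=Z_a$. The divisors $u^*D_j$ are effective, so $u^*D_j=\sigma^{-1}(j)$ for a unique map $\sigma$. These intersection numbers give the stated class. Moreover,
$$\operatorname{div}u_j=\sigma^{-1}(j)-v_{aj}[0],\qquad |u_j|=\rho_j\circ g_a\ \text{ on }\partial\Delta,\qquad u_j(1)=x_j. \tag{6}$$
By (A), the pair $(a,\sigma)$ determines $u$.

Conversely, given $(a,\sigma)$, use (A) to define $u_1,\dots,u_n$ by (6). Their product has the same divisor, boundary modulus and value at $1$ as $g_a$, so it equals $g_a$. Hence $u=(u_1,\dots,u_n):\Delta\setminus\{0\}\to\mathbb C^n$ maps $\partial\Delta$ into $L$.

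If $a=0$, then $u$ is holomorphic at $0$ and $u^*D=u^*\mathscr E=[0]$. If $a\ge1$, then near $0$
$$u(\zeta)=\tau(\zeta)\cdot(\zeta^{-v_{a1}},\dots,\zeta^{-v_{an}}),$$
with $\tau$ a holomorphic map to $(\mathbb C^*)^n$. The second factor is the one-parameter subgroup of $v_a$. In the toric chart $\mathbb C\times(\mathbb C^*)^{n-1}$ of that ray, it reads $(\zeta,1,\dots,1)$. So $u$ extends to a map $\Delta\to X$ with $u^*D'_b=\delta_{ab}[0]$ for $b\ge1$. By (1), $u^*\mathscr E=\operatorname{div}(g_a-\epsilon)+p_a[0]=0$.

In both cases $\mu(u)=2$ by (4), and the pair attached to $u$ is $(a,\sigma)$. $\square$

### Step 4. Every disc is regular and counts $+1$

Let $u$ be the disc of a pair $(a,\sigma)$, parametrised as above. Write its boundary velocity as
$$\dot u=\frac{d}{dt}u(e^{it})=i\zeta u'(\zeta)=\sum_kb_k(t)\,\partial_k .$$
We first find an index $\ell$ with the following property.

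> $(*)$ The coefficient $b_\ell$ is a nonzero constant, and for each $k\ne\ell$ the field $\partial_k$ along $u|_{\partial\Delta}$ extends to a holomorphic section $s_k$ of $u^*TX$.

For $k<n$, the field $\partial_k$ generates the circle action $(z_k,z_n)\mapsto(e^{it}z_k,e^{-it}z_n)$. It therefore extends to a holomorphic vector field on $X$. If $p_a\ne0$, then $b_n=-p_a$, and we take $\ell=n$.

If $p_a=0$, then $g_a$ is constant, and (6) gives $u_j=x_j\zeta^{-v_{aj}}$. So $b_k=-v_{ak}$ for $k<n$. Since $v_a\ne0$ has coordinate sum $0$, some $b_\ell$ with $\ell<n$ is nonzero. It remains to extend $\partial_n$. Let $\xi$ be the holomorphic vector field on $X$ that comes from the $(\mathbb C^*)^n$-action and equals $\partial_n$ at $x$. Both $\xi$ and $\partial_n$ are invariant under the torus generated by $\partial_1,\dots,\partial_{n-1}$. Hence they agree on its orbit through $x$, which contains $u(\partial\Delta)$. This proves $(*)$.

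By $(*)$, the vectors $\dot u$ and $s_k$ ($k\ne\ell$) form a frame of $TL$ along $\partial\Delta$. Changing the sign of one $s_k$ if necessary, we make this frame positively oriented. Scaling the coefficients $b_k$, $k\ne\ell$, to zero deforms it through frames to one with constant coefficients in $\partial_1,\dots,\partial_n$. So it represents the standard spin structure.

Now apply (B) to the holomorphic section
$$i\zeta\,u'\wedge\bigwedge_{k\ne\ell}s_k .$$
Since $\mu(u)=2$, it has exactly one zero, counted with multiplicity. The factor $\zeta$ already supplies that zero. Therefore **$u'$ and the $s_k$ form a holomorphic frame of $u^*TX$ over the whole disc.** In this frame the boundary condition is $i\zeta\,\mathbb R\oplus\mathbb R^{n-1}$.

The basic disc $u_0$ of (C) has a frame with the same properties, namely $u_0'$ together with the rotation fields of the last $n-1$ coordinates. Matching the two frames identifies the holomorphic bundles, the boundary conditions, the orientations and the spin structures. It commutes with evaluation at $1$. It also identifies the infinitesimal reparametrisations, because it sends $u'$ to $u_0'$. By (C), $u$ is regular and $\mathrm{ev}$ is an orientation-preserving local diffeomorphism at $u$.

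### Conclusion

By Steps 2 and 4, $\mathrm{ev}:\mathcal M_1(\beta)\to L$ is an orientation-preserving finite covering, possibly empty. So $\mathsf n_\beta$ is the number of discs of class $\beta$ listed in Step 3.

For $a=0$ there is one disc, of class $\hat\beta$. For $a\ge1$ we have $|Z_a|=p_a$, and there are $p_a!/(k_1!\cdots k_n!)$ maps $\sigma$ with fibres of sizes $k_1,\dots,k_n$. This gives the stated values of $\mathsf n_\beta$. The multinomial theorem and (3) give the formula for $W$. $\blacksquare$

## 5. Remarks

**1. Other toric Kähler forms.** One may define the fibres using the $T^{n-1}$-moment map of a toric Kähler form on $X$, in place of $\frac12(|z_k|^2-|z_n|^2)$. They still have the form (2). To see this, put $y_j=\log|z_j|$. The $T^n$-moment map is $\nabla F(y)$ for a function $F$ with positive definite Hessian. The $T^{n-1}$-moment map takes the same value at $y$ as at $y^0$ exactly when $y$ is a critical point of $F-\langle\nabla F(y^0),\cdot\,\rangle$ restricted to the hyperplane $\sum y_j=\log|w|$. This function is strictly convex with a minimum at $y^0$, hence proper. So each such hyperplane contains exactly one critical point, and it depends smoothly on $|w|$.

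**2. Examples.** For $\mathbb{CP}^n$ we have $m=1$ and $p_1=n$, so exactly $1+n^n$ discs of index $2$ pass through each point of $L$. For $n=2$ we recover the counts $1,1,2,1$ of [A1, Proposition 5.7].

For the Hirzebruch surface with $v_1=e_1+e_2$ and $v_2=e_2$, we have $p_1=2$ and $p_2=1$. The classes with nonzero count are
$$\hat\beta,\quad\mathcal H_1-2\hat\beta-\gamma_1,\quad\mathcal H_1-2\hat\beta,\quad\mathcal H_1-2\hat\beta+\gamma_1,\quad\mathcal H_2-\hat\beta,\quad\mathcal H_2-\hat\beta+\gamma_1,$$
with counts $1,1,2,1,1,1$. The worked example in [Y1, §3] omits the last class, although the main theorem of [Y1] predicts it.
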